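# A short proof of the Rolek–Song theorem on clique minors in double-critical graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graphs are finite and simple. A connected $t$-chromatic graph $G$ is *double-critical* if $G-u-v$ is $(t-2)$-colourable for every edge $uv$. Erdős and Lovász [2] conjectured that every double-critical graph is complete. This is known for $t\le5$ [6, 9].

Kawarabayashi, Pedersen and Toft [4] conjectured that every double-critical $t$-chromatic graph has a $K_t$ minor, and proved this for $t\le7$. Albar and Gonçalves [1] proved it for $t=8$. The best known result is the following.

**Theorem 1** (Rolek and Song [7]). *If $1\le k\le 9$ and $t\ge k$, then every double-critical $t$-chromatic graph has a $K_k$ minor.*

Call a vertex set $S$ a *weak cut* of $G$ if $G-S$ is disconnected and either $|S|\le5$ or $S$ consists of a clique and at most one other vertex. As in [7], Theorem 1 follows from a statement that does not involve colourings.

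**Theorem 2** (Rolek and Song [7]). *Let $G$ have minimum degree at least $10$ and no weak cut. If every edge of $G$ lies in at least seven triangles, then $G$ has a $K_9$ minor.*

This is the case $k=9$ of [7, Theorem 1.7]. The other cases follow from it by adding universal vertices.

We give short proofs of both theorems. The only earlier proof for $k=9$ that I know of is the one in [7].

**What is new.** Most of the work in [7] goes into finding a vertex $y$ of small degree and a component of $G-N[y]$ attached to every non-universal vertex of $G[N(y)]$. That argument consists of Claims (4) and (5), the first half of Claim (3), and a closing minimality argument. It uses several edge counts, depending on the order of a component and on the size and minimum degree of its attachment set. It also needs an analysis of the cases of equality.

We replace all these counts by the single inequality (2) below, which amounts to $79-26<54$. The idea is to keep all of $N[x]$ in the count, whereas [7] contracts it onto the attachment set. We also select $y$ directly, so the first half of Claim (3) is no longer needed.

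**What is borrowed.** The choice of a minimum component and the final step (Section 4) follow Song and Thomas [8], as adapted in [7]. The colouring facts in Section 5 are due to Kawarabayashi, Pedersen and Toft [4]; we include short proofs. No result proved in [7] is assumed.

Besides Menger's theorem, the main proof uses two published results of Song and Thomas, both also used in [7]. They rest on a computer search, and I do not remove that dependence for $k=9$. For $k\le8$, Section 6 gives a computer-free proof.

**Notation.** For $X\subseteq V(G)$, let $e(X)$ be the number of edges of $G[X]$, and let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Put $N[x]=N(x)\cup\{x\}$. We identify induced subgraphs with their vertex sets. A vertex of a graph is *universal* if it is adjacent to all the other vertices. The disjoint union of $K_r$ and one vertex is written $K_r\cup K_1$.

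## 2. The two results of Song and Thomas

**Theorem 3** ([8]). *A graph on $n\ge9$ vertices with no $K_9$ minor has at most $7n-27$ edges.*

The second result is the finite check used in the proof of Theorem 3.

**Lemma 4** ([8]). *Let $H$ be a graph with $10\le|H|\le13$, minimum degree at least $7$, and no $K_7\cup K_1$ minor. Then both of the following hold.*

**(A)** *There are distinct vertices $a_1,b_1,a_2,b_2$ such that $H+a_1a_2+b_1b_2$ has a $K_8$ minor and, for $i=1,2$, the vertices $a_i,b_i$ are adjacent and have at most four common neighbours.*

**(B)** *Let $A_1,A_2\subseteq V(H)$ each have at least five vertices, neither being a clique. Suppose $A_1\cup A_2$ contains every non-universal vertex of $H$. Then one of the following holds.*

- **(B1)** *For some $a\in A_1$ and $b\in A_2$, joining $a$ to the rest of $A_1$ and $b$ to the rest of $A_2$ gives a graph with a $K_8$ minor.*
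- **(B2)** *Some $a\in A_1\setminus A_2$ and $b\in A_2\setminus A_1$ are adjacent and have at most five common neighbours.*
- **(B3)** *One of $A_1,A_2$ contains the other, and $H+ab$ has a $K_7\cup K_1$ minor for all distinct non-adjacent $a,b\in A_1\cap A_2$.*

## 3. The key lemma

**Lemma 5.** *Let $G$ be a non-empty graph with no isolated vertex and no $K_9$ minor, in which every edge lies in at least seven triangles. Then there are a vertex $y$ of degree at most $13$ and a component $L$ of $G-N[y]$ such that every non-universal vertex of $G[N(y)]$ has a neighbour in $L$.*

*Proof.* Call a vertex *small* if its degree is at most $13$. For $X\subseteq V(G)$ put
$$f(X)=14|X|-2e(X)=\sum_{v\in X}\bigl(14-d_{G[X]}(v)\bigr).$$
Theorem 3, together with the trivial bound $f(X)\ge|X|(15-|X|)$, gives
$$f(X)\ge54\ \text{ if }|X|\ge9,\qquad f(X)\ge26\ \text{ if }|X|\ge2. \tag{1}$$

**Claim.** *If $x$ is small, then every component $K$ of $G-N[x]$ contains a small vertex.*

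Every neighbour of $x$ has at least eight neighbours in $N[x]$. Hence $|N[x]|\ge9$ and
$$f(N[x])\le 14-d(x)+6d(x)\le79.$$
Suppose $K$ has no small vertex. Then $|K|\ge2$, because $N(K)\subseteq N(x)$. Let $m$ be the number of edges between $K$ and $N[x]$. Summing degrees over $K$ gives $2e(K)+m\ge14|K|$, that is, $m\ge f(K)$. Therefore
$$f(N[x]\cup K)=f(N[x])+f(K)-2m\le f(N[x])-f(K)\le79-26<54. \tag{2}$$
This contradicts (1) and proves the claim.

The graph $G$ has at least nine vertices, so it is not complete. A vertex of minimum degree is therefore non-universal, and it is small by (1). So we can choose a small vertex $x$ and a component $K$ of $G-N[x]$ with $|K|$ minimum over all such pairs.

Let $y$ be a vertex of $K$ of least degree in $G$. By the claim, $y$ is small. Let $L$ be the component of $G-N[y]$ containing $x$.

Suppose $z\in N(y)$ has no neighbour in $L$. Then $z\notin N(x)$, so $z\in K$. Any component $K'\ne L$ of $G-N[y]$ is disjoint from $N[x]$. If $z$ had a neighbour in $K'$, we would have $K'\subseteq K-y$, contradicting the choice of $K$. Thus $N[z]\subseteq N[y]$. Since $d(z)\ge d(y)$, equality holds, and $z$ is universal in $G[N(y)]$. ∎

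## 4. Proof of Theorem 2

Suppose $G$ has no $K_9$ minor, and take $y$ and $L$ from Lemma 5. Put $H=G[N(y)]$ and $R=G-N[y]$, and let $M$ be the set of non-universal vertices of $H$. Then $10\le|H|\le13$, $\delta(H)\ge7$ and $M\subseteq N(L)$. We use the following observation twice.

$(*)$ *If $C\subseteq R$ is connected and $M\subseteq N(C)$, then any vertex of $M$ can be made universal in $H$ by contracting $C$ into it.*

If $H-z$ had a $K_7$ minor for some $z$, we could make $z$ universal, using $L$ if necessary. Together with $y$ this would give a $K_9$ minor. So $H$ has no $K_7\cup K_1$ minor, and Lemma 4 applies.

Take $a_1,b_1,a_2,b_2$ from (A), and let $U_i$ be the set of common neighbours of $a_i$ and $b_i$ in $R$. Then $|U_i|\ge7-4-1=2$. Two disjoint $U_1$–$U_2$ paths in $R$ could be contracted to create the edges $a_1a_2$ and $b_1b_2$, giving a $K_9$ minor with $y$. By Menger's theorem, $R$ is therefore disconnected or has a cut vertex. Define disjoint connected sets $C_1,C_2$ as follows.

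- If $R$ is disconnected, let $C_1=L$ and let $C_2$ be another component of $R$.
- Otherwise, let $w$ be a cut vertex of $R$, let $C_1$ be a component of $R-w$, and let $C_2=R-C_1$.

Put $A_i=N(C_i)\cap V(H)$. In both cases $M\subseteq A_1\cup A_2$. Moreover, $A_i$ together with at most one further vertex separates $y$ from some vertex of $C_i$. Since $G$ has no weak cut, $|A_i|\ge5$ and $A_i$ is not a clique. So one of the outcomes of (B) holds.

If (B1) holds, contract $C_1$ into $a$ and $C_2$ into $b$. Together with $y$ this gives a $K_9$ minor.

If (B2) holds, then $b\in M$, since otherwise $a$ and $b$ would have at least six common neighbours in $H$. As $b\notin A_1$, we have $C_1\ne L$, and so $R=C_1\cup C_2$. The edge $ab$ lies in at least seven triangles, so $a$ and $b$ have a common neighbour in $R$. But this neighbour lies neither in $C_1$, as $b\notin A_1$, nor in $C_2$, as $a\notin A_2$.

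If (B3) holds, let $A_i\subseteq A_j$ with $\{i,j\}=\{1,2\}$, so that $M\subseteq A_j$. Choose distinct non-adjacent $a,b\in A_i$. Contracting $C_i$ into $a$ creates the edge $ab$, and $(H+ab)-z$ has a $K_7$ minor for some $z$. By $(*)$ we can make $z$ universal, using $C_j$ if necessary. Together with $y$ this gives a $K_9$ minor.

Each outcome is a contradiction. ∎

## 5. Proof of Theorem 1

**Lemma 6** ([4]). *Let $G$ be double-critical and $t$-chromatic, with $t\ge6$ and no $K_t$ subgraph.*

**(a)** *For every edge $uv$ and every $(t-2)$-colouring of $G-u-v$, each colour appears on a common neighbour of $u$ and $v$. In particular, every edge lies in at least $t-2$ triangles.*

**(b)** *For every vertex $x$, some vertex of $G[N(x)]$ has two adjacent non-neighbours in $G[N(x)]$, and $d(x)\ge t+1$.*

**(c)** *$G$ has no weak cut.*

*Proof.* (a) Suppose colour $i$ appears on no common neighbour. Give a new colour to $v$ and to the neighbours of $u$ of colour $i$, and give $u$ colour $i$. This is a $(t-1)$-colouring of $G$, a contradiction.

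(b) By (a), $d(x)\ge t-1$, so $N(x)$ contains distinct non-adjacent vertices $u,v$. In a $(t-2)$-colouring of $G-x-v$, some common neighbour $v'$ of $x$ and $v$ has the colour of $u$. Then $v,v'$ are adjacent non-neighbours of $u$. Since $u$ also has at least $t-2$ neighbours in $N(x)$, we get $d(x)\ge t+1$.

(c) Let $S$ be a weak cut. Then $|S|\le t$, so by (b) every component of $G-S$ contains an edge. Write $G=G_1\cup G_2$, where $G_1,G_2$ are proper induced subgraphs meeting in $S$. Each $G_i$ avoids both ends of some edge, so it has a $(t-2)$-colouring.

Using one new colour on each side, we make the two colourings induce the same partition of $S$. After permuting colours, they then combine to a $(t-1)$-colouring of $G$, a contradiction.

If $S$ is a clique, the partitions already agree. If $S-w$ is a clique, give $w$ the new colour on both sides.

Now let $|S|\le5$, and let $I$ be a largest class of the two partitions, say a class of the first. We may assume $|I|\ge2$. Give $I$ the new colour in $G_2$, so that $I$ is a class of both partitions. Note that $|S\setminus I|\le3$.

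If the second partition has a class $J\subseteq S\setminus I$ with $|J|\ge2$, give $J$ the new colour in $G_1$. Otherwise the second partition splits $S\setminus I$ into singletons. By the choice of $I$, the first splits it into singletons and at most one pair. If there is a pair, give one of its vertices the new colour in $G_1$. In either case the partitions now agree. ∎

*Proof of Theorem 1.* Deleting any vertex of a double-critical graph lowers its chromatic number. Hence adding a universal vertex preserves double-criticality. It also raises both the chromatic number and the order of the largest clique minor by exactly one.

After adding $9-k$ universal vertices, we may therefore assume $k=9\le t$. If $G$ contains $K_t$, we are done. Otherwise $G$ satisfies the hypotheses of Theorem 2, by Lemma 6. ∎

## 6. A computer-free proof for $k\le8$

This section is not needed for Theorems 1 and 2. It uses three other known results in place of those in Section 2.

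1. A graph on $n\ge8$ vertices with no $K_8$ minor has at most $6n-20$ edges (Jørgensen [3]).
2. A graph on at most $11$ vertices with minimum degree at least $6$ and no $K_6\cup K_1$ minor is $K_{2,2,2,2}$, $K_{3,3,3}$ or the complement of the Petersen graph (Jørgensen [3]).
3. Let $v_1,\dots,v_\ell$ have distinct colours in a properly coloured graph. Suppose cyclically consecutive $v_i$ are joined by two-coloured paths. Then there are disjoint connected sets $V_i\ni v_i$ such that cyclically consecutive sets are adjacent (Kriesell and Mohr [5]).

As before, we may assume $k=8\le t$. Suppose $G$ has no $K_8$ minor. Repeat the proof of Lemma 5 with $f(X)=12|X|-2e(X)$, calling a vertex small if its degree is at most $11$. The numbers $79,26,54$ become $56,22,40$, and $56-22<40$.

This gives $y$ and $L$ as in Lemma 5, with $d(y)\le11$. By $(*)$, the graph $H=G[N(y)]$ has no $K_6\cup K_1$ minor. By Lemma 6(b) it is not complete multipartite, so it is the complement of the Petersen graph.

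Take $u\in V(H)$. The vertices $y$ and $u$ have exactly six common neighbours, and the non-adjacent pairs among these form a $6$-cycle. By Lemma 6(a), $t=8$, and these six vertices have distinct colours in every $6$-colouring of $G-y-u$.

Fix such a colouring. Any two of the six vertices are joined by a two-coloured path, since otherwise a Kempe change would give them the same colour. Applying result 3 to the $6$-cycle gives a $K_6$ minor in $G-y-u$ whose branch sets are all adjacent to both $y$ and $u$. So $G$ has a $K_8$ minor, a contradiction. ∎

## References

[1] B. Albar and D. Gonçalves, On triangles in $K_r$-minor free graphs, *J. Graph Theory* 88 (2018), 154–173.

[2] P. Erdős, Problem 2, in *Theory of Graphs (Proc. Colloq., Tihany, 1966)*, Academic Press, 1968, 361.

[3] L. K. Jørgensen, Contractions to $K_8$, *J. Graph Theory* 18 (1994), 431–448.

[4] K. Kawarabayashi, A. S. Pedersen and B. Toft, Double-critical graphs and complete minors, *Electron. J. Combin.* 17 (2010), R87.

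[5] M. Kriesell and S. Mohr, Kempe chains and rooted minors, arXiv:1911.09998.

[6] N. N. Mozhan, Twice critical graphs with chromatic number five, *Metody Diskret. Analiz.* 46 (1987), 50–59.

[7] M. Rolek and Z.-X. Song, Clique minors in double-critical graphs, arXiv:1603.06964.

[8] Z.-X. Song and R. Thomas, The extremal function for $K_9$ minors, *J. Combin. Theory Ser. B* 96 (2006), 240–252.

[9] M. Stiebitz, $K_5$ is the only double-critical 5-chromatic graph, *Discrete Math.* 64 (1987), 91–93.
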